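\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}

\title{An elementary proof that the variety hypothesis can be tested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario, Roos Hoefgeest, Scolamiero and Tamai showed that $O(\epsilon^{-2}\log\frac{1}{\epsilon\delta})$ samples suffice to test whether a probability measure on the unit disk lies close to a real algebraic variety of given dimension and bounded degree. We give a short proof from calculus, linear algebra and Hoeffding's inequality. The idea is to measure distances to the graph of a polynomial map instead of its zero set.
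\end{abstract}

\maketitle

\section{Introduction}

Fefferman, Mitter and Narayanan \cite{FMN} showed how to test, from samples, whether a probability measure lies close to a manifold of bounded volume and reach. Lerario, Roos Hoefgeest, Scolamiero and Tamai \cite{LRST} posed the same question for real algebraic varieties, which may be singular, and answered it as follows. Throughout, $n,d\geq 1$ and $0\leq k\leq n$ are integers, and $D^n\subset\R^n$ is the closed unit disk.

\begin{theorem}[{\cite[Theorem 1.1]{LRST}}]\label{thm:test}
There are $c_1,c_2>0$, depending only on $n$ and $d$, with the following property. For all $k$, $\epsilon>0$ and $0<\delta<1$ there is an algorithm which, given
\[
m\geq\frac{1}{\epsilon^2}\log\left(\frac{c_1}{\epsilon^{c_2}\delta}\right)
\]
independent samples from an unknown Borel probability measure $\mu$ on $D^n$, outputs one of the two assertions below, and is correct with probability at least $1-\delta$.
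\begin{enumerate}
\item Some variety $Z\subseteq\R^n$ of dimension $k$ and degree at most $2d$ satisfies
\[\int_{D^n}\dist(x,Z)^2\,d\mu(x)<\tfrac32\epsilon.\]
\item Every variety $Z\subseteq\R^n$ of dimension $k$ and degree at most $d$ satisfies
\[\int_{D^n}\dist(x,Z)^2\,d\mu(x)>\tfrac12\epsilon.\]
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simple proof of this theorem and of the probabilistic result behind it, Theorem \ref{thm:uniform}. Hoeffding's inequality is the only result that the proofs quote. The rest of the introduction fixes the setting, reviews the known approaches and explains ours.

\subsection{The hypothesis classes}
As in \cite{LRST}, a \emph{variety of degree at most $d$} is the common real zero set of some polynomials of degree at most $d$. We write $\VV(n,d)$ for the family of all nonempty such sets in $\R^n$, of any dimension, and
\[
\HH(n,k,d):=\left\{Z\cap D^n \;\middle|\; Z\in\VV(n,d),\ \dim(Z\cap D^n)=k\right\}.
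\]

\subsection{The statistical problem}
The \emph{risk} of a nonempty closed set $Z$ is
\[
\RR(Z,\mu):=\int_{D^n}\dist(x,Z)^2\,d\mu(x).
\]
Independent samples $x^1,\dots,x^m$ from $\mu$ give the empirical measure $\mu_m:=\frac1m\sum_i\delta_{x^i}$. The main probabilistic result of \cite{LRST} says that $\mu_m$ estimates the risks of all hypotheses at once.

\begin{theorem}[{\cite[Theorem 1.2]{LRST}}]\label{thm:uniform}
There are $c_1,c_2>0$, depending only on $n$ and $d$, such that for every Borel probability measure $\mu$ on $D^n$ and all $0<\epsilon<4$, $0<\delta<1$ and
\[
m\geq\frac{32}{\epsilon^2}\log\left(\frac{c_1}{\epsilon^{c_2}\delta}\right),
\]
we have
\[
\mathbb{P}\left\{\sup_{Z\in\HH(n,k,d)}\left|\RR(Z,\mu_m)-\RR(Z,\mu)\right|>\epsilon\right\}<\delta.
\]
\end{theorem}

As in \cite{LRST}, we deduce this by a union bound from a covering of the class whose size is polynomial in $1/\epsilon$. The difficulty is to bound that size. A zero set does not depend continuously on its equations, so a net in the space of coefficients does not directly give a net of varieties.

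\subsection{Earlier approaches}\label{sec:earlier}
The proof in \cite{LRST} moves the equations away from the discriminant. It approximates a variety by smooth complete intersections, using a strengthening of a theorem of Basu and Lerario \cite{BL}. It makes the approximation quantitative through the definability of Hausdorff limits and Puiseux expansions. It then combines estimates for the distance to the discriminant with a quantitative form of Thom's Isotopy Lemma. Tamai \cite{Tamai} has since given an explicit algorithm for complete intersections of bounded condition number, a class which excludes singular varieties.

Theorem \ref{thm:uniform} can also be obtained from general learning theory, and this is the approach closest to ours. One eliminates the quantifier in ``some zero of $p$ lies within distance $t$ of $x$'', counts the sign patterns of the resulting polynomials by Warren's theorem \cite{Warren}, and applies Vapnik--Chervonenkis theory. This is the method of Goldberg and Jerrum \cite{GJ}. See \cite{KM,OQ} for o--minimal versions, \cite{Watkins,FMNRS} for neighborhoods of semialgebraic sets, and \cite{NN} for a recent version with connected cells in parameter space. This derivation is short to cite, but it rests on the Tarski--Seidenberg theorem or on comparable elimination and finiteness theory.

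From these works we keep the idea of counting cells in parameter space. We need neither quantifier elimination nor Vapnik--Chervonenkis theory, and none of the geometric results of \cite{LRST}. In particular, we do not reprove their Theorems 1.3 and 1.4 on complete intersections.

\subsection{From zero sets to graphs}
For a nonempty closed set $Z\subseteq\R^n$ define the \emph{loss}
\[
\ell_Z(x):=\min\{\dist(x,Z)^2,4\},\qquad x\in\R^n,
\]
and let $\|\cdot\|_\infty$ be the supremum norm on $D^n$. We prove the following covering bound.

\begin{theorem}\label{thm:cover}
Let $a_2:=(n+1)\binom{n+d}{d}^2$. There is $a_1=a_1(n,d)\geq1$ such that, for every nonempty $\FF\subseteq\VV(n,d)$ and every $0<r\leq1$, there are $Z_1,\dots,Z_\nu\in\FF$ with
\[
\nu\leq a_1r^{-a_2}\qquad\text{and}\qquad \min_j\|\ell_Z-\ell_{Z_j}\|_\infty\leq r\quad\text{for all }Z\in\FF.
\]
\end{theorem}

The proof replaces the zero set of a polynomial map $p$ by its graph. The squared distance from $(x,0)$ to the graph is
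\begin{equation}\label{eq:f}
f_p(x):=\min_{y\in\R^n}\left(\|x-y\|^2+\|p(y)\|^2\right).
\end{equation}
Multiplying $p$ by a large constant recovers the squared distance to the zero set in the limit, and we never need the rate of convergence. Graphs have two advantages. They do not degenerate, so $f_p(x)$ is continuous in $p$ \emph{everywhere}. They are also parametrized by polynomials, so a dimension count gives one polynomial relation $\Delta(p,x,f_p(x))=0$. Hence, as $p$ moves, $f_p(x)$ can cross a level $t$ only on the hypersurface $\Delta(\cdot,x,t)=0$. It remains to let $(x,t)$ run through a grid and to count the regions cut out by these hypersurfaces.

The ingredients are classical. Formula \eqref{eq:f} is Courant's quadratic penalty \cite{Courant}, and also the Moreau envelope \cite{Moreau} of $\|p\|^2$. The polynomial $\Delta$ plays the role of the Euclidean distance polynomial of the graph \cite{OS}. Our contribution is to use them in place of the tools described in Section \ref{sec:earlier}.

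\subsection{From the covering to a decision rule}
The test computes the least empirical risk over a finite list of sets and compares it with $\epsilon$. The deduction sketched in \cite{LRST} passes through Theorem \ref{thm:uniform}, and so leaves a constant factor in front of $\epsilon^{-2}\log(1/\delta)$, whereas Theorem \ref{thm:test} is stated with the factor $1$. We obtain the factor $1$, for all $\epsilon$, by using the room between degree $d$ and degree $2d$ to truncate the loss. This is the purpose of Section \ref{sec:truncation}, which plays no part in Theorems \ref{thm:uniform} and \ref{thm:cover}.

\section{Basic notions from learning theory}

The loss $\ell_Z$ is $4$--Lipschitz on $\R^n$, being the square of a $1$--Lipschitz function with values in $[0,2]$. For $0<b\leq4$ define the \emph{truncated risk}
\[
\RR_b(Z,\mu):=\int_{D^n}\min\{\dist(x,Z)^2,b\}\,d\mu(x).
\]
Then $\RR_4(Z,\mu)=\RR(Z,\mu)$ when $Z\subseteq D^n$, and for every probability measure $\mu$ on $D^n$
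\begin{equation}\label{eq:stable}
|\RR_b(Z,\mu)-\RR_b(Z',\mu)|\leq\|\ell_Z-\ell_{Z'}\|_\infty.
\end{equation}

Hoeffding's inequality \cite{Hoeffding} states that, for independent and identically distributed random variables $X_1,\dots,X_m$ with values in $[0,b]$ and for $\tau>0$,
\begin{equation}\label{eq:hoeffding}
\mathbb{P}\left\{\left|\frac1m\sum_{i=1}^mX_i-\E X_1\right|>\tau\right\}\leq2e^{-2m\tau^2/b^2}.
\end{equation}

\section{Geometry of the space of polynomial maps}

In this section we prove Theorem \ref{thm:cover}. Put $s:=\binom{n+d}{d}$ and $N:=s^2$, and let $\PP\simeq\R^N$ be the space of polynomial maps $p:\R^n\to\R^s$ of degree at most $d$. Every member of $\VV(n,d)$ is the zero set $Z(p)$ of some $p\in\PP$, because its equations span a space of dimension at most $s$.

\subsection{Distance to the graph}

\begin{lemma}\label{lem:graph}
The minimum in \eqref{eq:f} is attained for all $p\in\PP$ and $x\in\R^n$. Moreover:
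\begin{enumerate}
\item[(i)] for each $x$, the function $p\mapsto f_p(x)$ is continuous on $\PP$;
\item[(ii)] if $Z(p)\neq\emptyset$, then $f_{\lambda p}(x)\to\dist(x,Z(p))^2$ as $\lambda\to+\infty$;
\item[(iii)] there is a nonzero polynomial $\Delta$ on $\PP\times\R^n\times\R$ such that $\Delta(p,x,f_p(x))=0$ for all $p$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with $y=x$ shows that only the points with $\|x-y\|\leq\|p(x)\|$ matter in \eqref{eq:f}. Thus, for fixed $x$ and bounded $p$, we are minimizing a continuous function of $(p,y)$ over $y$ in a fixed compact ball. This gives the existence of the minimum, and (i).

For (ii), let $\rho:=\dist(x,Z(p))$. Taking $y\in Z(p)$ gives $f_{\lambda p}(x)\leq\rho^2$. A minimizer $y_\lambda$ therefore satisfies $\|x-y_\lambda\|\leq\rho$ and $\|p(y_\lambda)\|\leq\rho/\lambda$. So the points $y_\lambda$ are bounded and accumulate only on $Z(p)$ as $\lambda\to+\infty$, and
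\[\liminf f_{\lambda p}(x)\geq\liminf\|x-y_\lambda\|^2\geq\rho^2.\]

For (iii), put $v(p,y):=Jp(y)^\top p(y)$, where $Jp$ is the Jacobian matrix. The gradient in \eqref{eq:f} vanishes at a minimizer $y$, which means that $x=y+v(p,y)$. Hence $(p,x,f_p(x))$ lies in the image of the polynomial map
\[
\Phi:\R^{M}\to\R^{M+1},\qquad \Phi(p,y):=\left(p,\ y+v(p,y),\ \|v(p,y)\|^2+\|p(y)\|^2\right),
\]
where $M:=N+n$. The polynomials of degree at most $j$ on $\R^{M+1}$ form a space of dimension $\binom{j+M+1}{M+1}$. Composition with $\Phi$ maps it linearly into the polynomials of degree at most $j\deg\Phi$ on $\R^M$, a space of dimension $O(j^M)$. For large $j$ the kernel contains some $\Delta\neq0$.
\end{proof}

\subsection{The complement of a hypersurface}
The next lemma is a weak form of the classical bounds of Milnor \cite{Milnor} and Warren \cite{Warren}; see also \cite[Theorem A.1]{ST}. We include a proof. It uses a perturbation by high powers that is standard in the critical point method \cite{BPR}.

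\begin{lemma}\label{lem:components}
If $Q$ is a polynomial of degree at most $g$ on $\R^N$, then $\{Q\neq0\}$ has at most $(2g+1)^N$ connected components.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_\nu$ be distinct components. They are open, and $Q$ vanishes on their boundaries. Choose $\eta>0$ so small that
\[
F(u):=Q(u)^2-\eta\sum_{i=1}^Nu_i^{2g+2}
\]
is positive somewhere in each $U_j$. Since $F\leq0$ on $\partial U_j$ and $F\to-\infty$ at infinity, $F$ attains its maximum over $\overline{U_j}$ at a point $u^j\in U_j$. On the set $W:=\{u^1,\dots,u^\nu\}$ we then have
\[
(2g+2)\,\eta\,u_i^{2g+1}=\partial_i(Q^2)(u),\qquad i=1,\dots,N.
\]
The right side has degree less than $2g+1$. So a monomial with an exponent larger than $2g$ agrees on $W$ with a polynomial of smaller total degree. By induction, every polynomial agrees on $W$ with a linear combination of the $(2g+1)^N$ monomials whose exponents are all at most $2g$. Every function on the finite set $W$ is the restriction of a polynomial, so $\nu\leq(2g+1)^N$.
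\end{proof}

\subsection{The covering bound}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $Z_1,\dots,Z_\nu\in\FF$ satisfy $\|\ell_{Z_i}-\ell_{Z_j}\|_\infty>r$ for $i\neq j$. It suffices to show that $\nu\leq a_1r^{-a_2}$, since a largest such list is the required covering.

Write $\Delta$ as a polynomial in $p$. One of its coefficients is a nonzero polynomial in $(x,t)$, so the pairs $(x,t)$ with $\Delta(\cdot,x,t)\not\equiv0$ are dense in $\R^{n+1}$. By perturbing a grid, we find a set $G$ of at most $C_nr^{-(n+1)}$ such pairs which comes within $r/10$ of every point of $D^n\times[0,4]$. Define a nonzero polynomial on $\PP$ by
\[
Q(p):=\prod_{(x,t)\in G}\Delta(p,x,t).
\]

Take two distinct indices. Naming them $i,j$ in the right order, we have $\ell_{Z_i}(x^0)+r<\ell_{Z_j}(x^0)$ for some $x^0\in D^n$. Let $t^0$ be the midpoint of these two values, and take $(x,t)\in G$ within $r/10$ of $(x^0,t^0)$. The losses are $4$--Lipschitz, so $\ell_{Z_i}(x)<t<\ell_{Z_j}(x)\leq4$. Therefore
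\begin{equation}\label{eq:separate}
\dist(x,Z_i)^2<t<\dist(x,Z_j)^2.
\end{equation}
Fix one such $(x,t)$ for each pair of indices.

Now choose $p^1,\dots,p^\nu\in\PP$ with zero sets $Z_1,\dots,Z_\nu$. By Lemma \ref{lem:graph}(ii), after multiplying these maps by a large constant, each of the finitely many inequalities \eqref{eq:separate} gives
\begin{equation}\label{eq:separate2}
f_{p^i}(x)<t<f_{p^j}(x).
\end{equation}
By Lemma \ref{lem:graph}(i), we can then move all the maps into the dense set $\{Q\neq0\}$ while keeping \eqref{eq:separate2}.

For $(x,t)\in G$, the continuous function $p\mapsto f_p(x)-t$ has no zero on $\{Q\neq0\}$, by Lemma \ref{lem:graph}(iii). So \eqref{eq:separate2} places $p^1,\dots,p^\nu$ in distinct components of $\{Q\neq0\}$, and Lemma \ref{lem:components} gives
\[
\nu\leq(2|G|\deg\Delta+1)^N\leq(2C_n\deg\Delta+1)^N\,r^{-(n+1)N}.\qedhere
\]
\end{proof}

\section{Consequences for learning varieties}

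\subsection{The sample complexity}

\begin{proposition}\label{prop:deviation}
Let $0<b\leq4$, $0<r\leq1$ and $\tau>0$, and let $\mu$ be a Borel probability measure on $D^n$. Outside an event of probability at most $2a_1r^{-a_2}e^{-2m\tau^2/b^2}$, we have
\[
|\RR_b(Z,\mu_m)-\RR_b(Z,\mu)|\leq\tau+2r\qquad\text{for all }Z\in\VV(n,d).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:cover} to $\FF=\VV(n,d)$. By \eqref{eq:hoeffding} and a union bound, outside an event of the stated probability the left side is at most $\tau$ for each of $Z_1,\dots,Z_\nu$. By \eqref{eq:stable}, replacing $Z$ by the nearest $Z_j$ changes each of the two risks by at most $r$.
\end{proof}

To handle the boundary of the disk, we regard $D^n$ as a limit of thin ellipsoids in $\R^{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $d':=\max\{d,2\}$. For $Z\in\VV(n,d)$ meeting $D^n$ and $0<\eta\leq1$, put
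\[
Z_\eta:=\left\{(y,w)\in Z\times\R\;\middle|\;\|y\|^2+w^2/\eta^2=1\right\}\in\VV(n+1,d').
\]
This set lies in $D^{n+1}$, projects onto $Z\cap D^n$, and satisfies $|w|\leq\eta$. Hence
\begin{equation}\label{eq:flatten}
0\leq\ell_{Z_\eta}(x,0)-\dist(x,Z\cap D^n)^2\leq\eta^2\qquad\text{for all }x\in D^n.
\end{equation}
View $\mu$ as a measure on $D^n\times\{0\}\subset D^{n+1}$, and apply Proposition \ref{prop:deviation} to $\VV(n+1,d')$ with $b=4$, $\tau=\epsilon/2$ and $r=\epsilon/4$. Letting $\eta\to0$ in \eqref{eq:flatten}, we see that the supremum\footnote{It is measurable, being a supremum of uniformly Lipschitz functions of the sample.} in the statement is at most $\epsilon$ outside an event of probability at most
\[
2a_1(4/\epsilon)^{a_2}e^{-m\epsilon^2/32},
\]
where $a_1,a_2$ are the constants for $(n+1,d')$. This is less than $\delta$ for $c_1:=3a_14^{a_2}$ and $c_2:=a_2$.
\end{proof}

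\begin{remark}
Nonempty compact sets $K,K'\subseteq D^n$ are at Hausdorff distance at most $\|\ell_K-\ell_{K'}\|_\infty^{1/2}$. So Theorem \ref{thm:cover} and \eqref{eq:flatten} also recover the polynomial bound on the Hausdorff covering numbers of $\HH(n,k,d)$ from \cite[Theorem 1.5]{LRST}, with centers in the class itself.
\end{remark}

\subsection{Truncating the loss}\label{sec:truncation}
To get the factor $1$ in Theorem \ref{thm:test} from \eqref{eq:hoeffding}, with $\tau<\epsilon/2$, we need $b<1/\sqrt2$. The next lemma allows this truncation, essentially by adding the vertices of a random cube to the variety.

\begin{lemma}\label{lem:truncate}
Let $b=7/10$, let $Z\in\VV(n,d)$, and let $\mu$ be a Borel probability measure on $D^n$. There is $Z'\in\VV(n,2d)$ with $\dim Z'=\dim Z$ and $\RR(Z',\mu)\leq\RR_b(Z,\mu)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, it is enough to find a random $Z'\in\VV(n,2d)$, of the same dimension as $Z$, with
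\begin{equation}\label{eq:random}
\E\,\dist(x,Z')^2\leq\min\{\dist(x,Z)^2,b\}\qquad\text{for all }x\in D^n.
\end{equation}
We first do this for a point $Z=\{z\}$, with a finite set $Z'=Y_z$ of degree at most $2$.

\smallskip
\emph{(a) A point, $n\geq2$.} Use coordinates with respect to a uniformly random orthonormal basis. For fixed $x$ we have $\E x_i=0$ and $\E|x_i|=\gamma\|x\|$, where $\gamma$ depends only on $n$. Put
\[
h:=\frac{1}{2(n-1)\gamma},\qquad C:=\{\pm h\}^{n-1}\times\{\tfrac15\},\qquad Y_z:=C\cup\{z\}.
\]
If $n=2$, then $\gamma=2/\pi$. In general, a standard Gaussian vector $\xi$ gives $\sqrt{2/\pi}=\gamma\,\E\|\xi\|\leq\gamma\sqrt n$, so $(n-1)h^2\leq3\pi/16$ for $n\geq3$. Thus $(n-1)h^2\leq\pi^2/16$ in all cases. From $\dist(x,C)^2=\sum_{i<n}(|x_i|-h)^2+(x_n-\frac15)^2$ we get, for $x\in D^n$,
\[
\E\,\dist(x,C)^2=\|x\|^2-\|x\|+(n-1)h^2+\frac1{25}\leq\frac{\pi^2}{16}+\frac1{25}<b.
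\]
This proves \eqref{eq:random}. Almost surely $z_n\neq\frac15$. Then, with $\varphi(y):=(y_n-\frac15)/(z_n-\frac15)$, the set $Y_z$ is defined by the quadratic equations
\[
\varphi(y)(y_i-z_i)=0\quad(i\leq n),\qquad y_i^2-h^2=\varphi(y)(z_i^2-h^2)\quad(i<n).
\]

\smallskip
\emph{(b) A point, $n=1$.} Moving $z$ to the nearest point of $[-1,1]$ and reflecting if necessary, we may assume $0\leq z\leq1$. If $z\geq\frac16$, take $Y_z:=\{z,-\frac12\}$. Then $\dist(x,Y_z)^2\leq(\frac56)^2<b$ on $[-1,1]$. If $z<\frac16$, take $Y_z:=\{z,\sigma\}$ with $\sigma$ uniform in $\{\pm1\}$. Each $x\in[-1,1]$ lies between $z$ and an endpoint $\sigma_0\in\{\pm1\}$, so
\[
\E\,\dist(x,Y_z)^2\leq\tfrac12(x-z)^2+\tfrac12(x-\sigma_0)^2\leq\tfrac12\left(\tfrac76\right)^2<b.
\]

\smallskip
\emph{(c) The general case.} If $d\geq2$, take $Z':=Z\cup Y_0$. Products of equations define this set in degree at most $d+2\leq2d$, and adding finitely many points does not change the dimension. If $d=1$, then $Z=z+L$ for a linear subspace $L$ and a point $z\in L^\perp$. Take $Z':=Z$ if $L=\R^n$, and otherwise $Z':=Y_z+L$, with $Y_z$ constructed inside $L^\perp$. Distances to $Z$ and $Z'$ are computed by projecting onto $L^\perp$, so \eqref{eq:random} follows from (a) and (b).
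\end{proof}

\subsection{The test}

\begin{proof}[Proof of Theorem \ref{thm:test}]
A linear $k$--plane has risk at most $1$, so for $\epsilon>1$ the algorithm outputs (1). Assume $\epsilon\leq1$, and set
\[
b:=0.7,\qquad \tau:=0.495\,\epsilon,\qquad r:=0.001\,\epsilon.
\]
Then $2\tau^2/b^2\geq\epsilon^2$ and $\tau+4r<\epsilon/2$.

Let $\FF$ consist of the $k$--dimensional members of $\VV(n,d)$, and take $Z_1,\dots,Z_\nu\in\FF$ from Theorem \ref{thm:cover}. Intersect $Z_j$ with a closed ball about the origin which meets it and has radius at least $3$. This does not change the loss on $D^n$. Let $S_j$ be a finite set of rational points within Hausdorff distance $r/4$ of the intersection, so that $\|\ell_{S_j}-\ell_{Z_j}\|_\infty\leq r$. The sets $S_j$ depend only on $n,k,d,\epsilon$. With finitely many arithmetic operations and comparisons, the algorithm computes
\[
T:=\min_j\RR_b(S_j,\mu_m).
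\]
It outputs (1) if $T\leq\epsilon$, and (2) otherwise.

By \eqref{eq:stable}, $T$ is within $2r$ of $\inf_{Z\in\FF}\RR_b(Z,\mu_m)$. Proposition \ref{prop:deviation} then gives
\begin{equation}\label{eq:T}
\left|T-\inf_{Z\in\FF}\RR_b(Z,\mu)\right|\leq\tau+4r<\frac\epsilon2
\end{equation}
outside an event of probability at most $2a_1(1000/\epsilon)^{a_2}e^{-m\epsilon^2}$. This is at most $\delta$ for $c_1:=2a_11000^{a_2}$ and $c_2:=a_2$.

Suppose that \eqref{eq:T} holds. If $T\leq\epsilon$, then some $Z\in\FF$ has $\RR_b(Z,\mu)<\frac32\epsilon$, and Lemma \ref{lem:truncate} gives (1). If $T>\epsilon$, then every $Z\in\FF$ has $\RR(Z,\mu)\geq\RR_b(Z,\mu)>\frac12\epsilon$, which is (2).
\end{proof}

\begin{remark}
The sets $S_j$ are built into the algorithm, as the statement allows. For a single program which also takes $n,k,d,\epsilon$ as input, one can proceed as in \cite[Section 1.5]{LRST}. Replace $T$ by $\inf_{Z\in\FF}\RR_b(Z,\mu_m)$, for which \eqref{eq:T} still holds. The condition $T\leq\epsilon$ is then a first--order formula over the reals in the sample and $\epsilon$, because a variety has dimension at least $k$ exactly when one of its coordinate projections to $\R^k$ has nonempty interior. Tarski's algorithm converts any such formula into an equivalent Boolean combination of polynomial inequalities \cite{BPR}. It serves here only to evaluate the rule, and not to bound the number of samples.
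\end{remark}

\begin{thebibliography}{FMNRS26}

\bibitem[BL23]{BL}
Saugata Basu and Antonio Lerario.
\newblock Hausdorff approximations and volume of tubes of singular algebraic sets.
\newblock {\em Math. Ann.}, 387:79--109, 2023.

\bibitem[BPR06]{BPR}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
\newblock {\em Algorithms in real algebraic geometry}.
\newblock Springer, second edition, 2006.

\bibitem[Cou43]{Courant}
Richard Courant.
\newblock Variational methods for the solution of problems of equilibrium and vibrations.
\newblock {\em Bull. Amer. Math. Soc.}, 49:1--23, 1943.

\bibitem[FMN16]{FMN}
Charles Fefferman, Sanjoy Mitter, and Hariharan Narayanan.
\newblock Testing the manifold hypothesis.
\newblock {\em J. Amer. Math. Soc.}, 29(4):983--1049, 2016.

\bibitem[FMNRS26]{FMNRS}
Yuval Filmus, Shay Moran, Elizaveta Nesterova, Nir Rosenfeld, and Alexander Shlimovich.
\newblock Strategic PAC learnability via geometric definability.
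\newblock arXiv:2605.13426, 2026.

\bibitem[GJ95]{GJ}
Paul Goldberg and Mark Jerrum.
\newblock Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers.
\newblock {\em Machine Learning}, 18:131--148, 1995.

\bibitem[Hoe63]{Hoeffding}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[KM97]{KM}
Marek Karpinski and Angus Macintyre.
\newblock Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks.
\newblock {\em J. Comput. System Sci.}, 54:169--176, 1997.

\bibitem[LRST25]{LRST}
A.~Lerario, P.~Roos Hoefgeest, M.~Scolamiero, and A.~Tamai.
\newblock Testing the variety hypothesis.
\newblock arXiv:2507.16705, 2025.

\bibitem[Mil64]{Milnor}
John Milnor.
\newblock On the Betti numbers of real varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 15:275--280, 1964.

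\bibitem[Mor65]{Moreau}
Jean-Jacques Moreau.
\newblock Proximit\'e et dualit\'e dans un espace hilbertien.
\newblock {\em Bull. Soc. Math. France}, 93:273--299, 1965.

\bibitem[NN26]{NN}
Anh Tuan Nguyen and Viet Anh Nguyen.
\newblock Tight bounds for data-driven multiple hyper-parameter tuning with structured loss function.
\newblock arXiv:2608.17343, 2026.

\bibitem[OQ15]{OQ}
Alf Onshuus and Adolfo~J. Quiroz.
\newblock Metric entropy estimation using o-minimality theory.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 12(2):955--970, 2015.

\bibitem[OS20]{OS}
Giorgio Ottaviani and Luca Sodomaco.
\newblock The distance function from a real algebraic variety.
\newblock {\em Comput. Aided Geom. Design}, 82, 2020.

\bibitem[ST12]{ST}
J\'ozsef Solymosi and Terence Tao.
\newblock An incidence theorem in higher dimensions.
\newblock {\em Discrete Comput. Geom.}, 48:255--280, 2012.

\bibitem[Tam26]{Tamai}
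Alessandro Tamai.
\newblock Testing algebraic complete intersections.
\newblock arXiv:2610.12288, 2026.

\bibitem[War68]{Warren}
Hugh~E. Warren.
\newblock Lower bounds for approximation by nonlinear manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem[Wat20]{Watkins}
Austin Watkins.
\newblock Using existential theory of the reals to bound VC-dimension.
\newblock Technical report UUCS-20-008, University of Utah, 2020.

\end{thebibliography}

\end{document}
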